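\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem*{thd}{Theorem D}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Esix}{\mathrm{E}_6}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
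\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Harmonic self-maps of $\SU(N)$ and $\Esix$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct harmonic self-maps of $\SU(N)$ of Brouwer degree
$3^{\lfloor (N-1)/2\rfloor}$ for all even and all large odd $N$, and a harmonic
self-map of $\Esix$ of degree $9$. All but finitely many of the simply connected
compact simple Lie groups with an outer automorphism are shown to have a harmonic
self-map of degree $\neq 0,\pm1$. We also answer a question of Siffert on the
degrees of the equivariant harmonic self-maps of $\SU(3)$.
\end{abstract}

\maketitle

\section*{Introduction}

Harmonic maps $\varphi:M\to M'$ between closed Riemannian manifolds are the smooth
critical points of the energy
$$E(\varphi)=\int_M|d\varphi|^2 .$$
They are characterized by the vanishing of the tension field
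$\tau(\varphi)=\mathrm{trace}\,\nabla d\varphi$. In this paper $M=M'=G$ is a compact
Lie group with a bi-invariant metric. We look for harmonic self-maps whose Brouwer
degree is \emph{non-trivial}, that is, different from $0$ and $\pm1$.

\smallskip

For simple groups of rank at least two, such maps have been found on $\SU(3)$
\cite{si1} and on certain orthogonal groups \cite{ps}, by using an action of
cohomogeneity one to obtain an ordinary differential equation. To our knowledge
there has been no example on $\SU(N)$ for any $N\geq5$, and none on an exceptional
group. Our goal is to provide such examples. The main ones are equivariant under
actions of arbitrarily large cohomogeneity, and we work directly with the partial
differential equation.

\subsection*{Special unitary groups}
Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ be the standard
skew-symmetric matrix of size $2n$.

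\begin{tha}
If $N$ is even, or odd and sufficiently large, then the self-map
$A\mapsto AA\tp A$ of $\SU(N)$ is homotopic to a harmonic map. Its degree is
$3^{\lfloor (N-1)/2\rfloor}$. For $N=2n$ a harmonic representative is
$$A\mapsto AJA\tp A .$$
\end{tha}

The even case rests on the identity $\tr(JA\tp A)=0$. In odd dimensions no
skew-symmetric matrix is invertible, and the corresponding cubic map is only
approximately harmonic. We minimize the energy among equivariant maps which stay
within a fixed distance of it. The difficulty is to show that the minimizer is
smooth and does not touch the obstacle. We do this by comparing the growth allowed
by the curvature of the target with the mixing time of the heat flow on
$\SU(N)/\SO(N)$.

\smallskip

The two cases are treated in Sections\,\ref{sec3} and \ref{sec4}.

\subsection*{Pairs of involutions}
A general construction lies behind the explicit formula.

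\begin{thb}
Let $\sigma$ and $\theta$ be automorphisms of order two of a compact connected simple
Lie group $G$. If their fixed point algebras are simple and have different
dimensions, then
$$\psi_{\sigma,\theta}:G\to G,\qquad g\mapsto g\cdot\sigma(g)^{-1}\cdot\sigma\theta(g),$$
is harmonic. In particular, $\Esix$ has a harmonic self-map of degree $9$.
\end{thb}

The proof is given in Section\,\ref{sec3}. The degree of $\psi_{\sigma,\theta}$ can
be non-trivial only if both involutions are outer. The simply connected compact
simple groups with an outer automorphism are $\SU(N)$ for $N\geq3$, $\Spin(2n)$ for
$n\geq4$, and $\Esix$. The groups $\Spin(4\ell+2)$ are covered by \cite{ps}. In
Section\,\ref{sec5} we pass from that solution to $\Spin(4\ell)$, $\ell$ large, by a
short perturbation argument. Together with Theorems A and B this gives the following.

\begin{thc}
With at most finitely many exceptions, every simply connected compact simple Lie
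group with an outer automorphism has a harmonic self-map of non-trivial degree.
\end{thc}

\subsection*{Brouwer degree on $\SU(3)$}
The maps of \cite{si1} are equivariant under the action $(A,B)\mapsto ABA\tp$ of
$\SU(3)$ on itself. They correspond to the solutions of
\begin{equation}\label{bvp}
\begin{gathered}
\sin^22t\cdot\ddot r+2\sin4t\cdot\dot r+4\sin^2t\,\sin2r-8\cos^3t\,\sin r=0,\\
r(0)=0,\qquad r(\tfrac\pi2)=k\tfrac\pi2,\qquad k\in 2\Z+1,
\end{gathered}
\end{equation}
and their degree is $k$. Siffert proved $|k|\leq7$ and, on the basis of numerical
evidence, asked whether always $|k|\le3$. This is the case.

\begin{thd}
Every solution of \eqref{bvp} satisfies $|r|<2\pi$. Hence the associated harmonic
self-map of $\SU(3)$ has degree $\pm1$ or $\pm3$.
\end{thd}

All four values occur by \cite{si1}. Theorem D is proved in Section\,\ref{sec6}.

\medskip

These results fall short of deciding which homotopy classes of self-maps of a simple
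Lie group are harmonic. We have not computed the threshold for odd $N$ in
Theorem A, and we obtain no non-trivial degree on groups without outer automorphisms.

\smallskip

Before turning to the proofs we review earlier work in Section\,\ref{sec1} and
collect some formulas in Section\,\ref{sec2}.

\section{Harmonic self-maps of compact Lie groups}\label{sec1}

\textbf{Existence problem.} Eells and Sampson \cite{es} asked which homotopy classes
contain a harmonic map. They showed that all do if the target has nonpositive
sectional curvature. This fails for maps of degree one from the two-torus to the
two-sphere \cite{ew}. Self-maps of the round $n$-sphere have harmonic representatives
in every degree. This is due to Smith \cite{sm} for $n\le7$, which includes $\SU(2)$,
and to Fu, Hong and Wang \cite{fhw} in general.

\medskip

\textbf{Cohomogeneity one.} P\"uttmann \cite{pu} constructed equivariant self-maps of
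cohomogeneity one manifolds by stretching a normal geodesic by a factor $k$, and he
computed their degrees. P\"uttmann and Siffert \cite{ps} found that some of these
maps are harmonic. They obtained the degree $-3$ on $\SO(4\ell+2)$, which includes
$\SU(4)=\Spin(6)$, and five further maps, of degree $-5$, $-7$ or $-11$, on $\SO(8)$,
$\SO(10)$, $\SO(14)$ and $\SO(26)$. The maps $\psi_{\sigma,\theta}$ are analogues in
higher cohomogeneity of their maps with $k=-3$. Non-linear solutions of the reduced
equations are studied in \cite{si1,si2,si3}.

\medskip

\textbf{Tools.} Computing the Laplacian of a matrix polynomial by contracting an
orthonormal basis of the Lie algebra is standard. It is used in \cite{gsa,gsv} to
construct harmonic morphisms, in \cite{gsv} from the quadratic maps $AA\tp$ and
$AJA\tp$. Minimizing under a distance constraint, and then proving the constraint to
be inactive, is the method of Hildebrandt, Kaul and Widman \cite{hkw}. In our case
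the centre of the ball moves with the point and the maximum principle does not apply.
We replace it by a heat kernel bound of the kind that underlies M\'eliot's cut-off
theorem for Brownian motion on symmetric spaces \cite{me}. The bound that we need is
proved in Lemma\,\ref{mix}.

\smallskip

From \cite{hkw} we use the following regularity theorem. \emph{Let the target be
closed, with sectional curvature at most $1$ and injectivity radius at least $\pi$.
Then a weakly harmonic map with values in a ball of radius less than $\pi/2$ is
smooth.}

\section{Preliminaries}\label{sec2}

\subsection{Degrees}
We recall some classical facts, see \cite{mt}. The real cohomology of a compact
connected Lie group is the exterior algebra on the space of primitive classes. On
this space a pointwise product of maps induces the sum of the induced maps, and
inversion induces $-1$. Transgression identifies the primitive classes of degree
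$2d-1$ with the indecomposable invariant polynomials of degree $d$, compatibly with
automorphisms.

\begin{lemma}\label{degree}
The self-map $A\mapsto AA\tp A$ of $\SU(N)$ has degree $3^{\lfloor(N-1)/2\rfloor}$.
If $\sigma$ and $\theta$ are outer involutions of $\Esix$, then
$\psi_{\sigma,\theta}$ has degree $9$.
\end{lemma}

\begin{proof}
The first map is $\psi_{\sigma,\theta}$ with $\sigma=\theta$ the complex conjugation.
In both cases $\sigma$ and $\theta$ agree, up to inner automorphisms, with an
automorphism which is $-1$ on a Cartan subalgebra. Hence they act by $(-1)^d$ on the
primitive classes of degree $2d-1$, and $\psi_{\sigma,\theta}$ acts by $2-(-1)^d$.
The degree is the product of these numbers. For $\SU(N)$ we have $d=2,\dots,N$, and
for $\Esix$ we have $d=2,5,6,8,9,12$.
\end{proof}

If $\sigma$ or $\theta$ is inner, then $\psi_{\sigma,\theta}$ is homotopic to an
automorphism and has degree $\pm1$.

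\subsection{The Laplacian of $\UU(N)$}
It is convenient to work on $\UU(N)$. Complex matrices carry the inner product
$\langle X,Y\rangle=\mathrm{Re}\tr(XY^*)$ and the norm $|\cdot|$. With the induced
metric $\UU(N)$ has sectional curvature at most $1$ and injectivity radius $\pi$.
Integrals refer to the Haar probability measure, and $\|\cdot\|$ is the $L^2$-norm.

Let $(X_a)$ be an orthonormal basis of $\fu(N)$. Then
$$\Delta f(A)=\sum_a\tfrac{d^2}{dt^2}f(Ae^{tX_a})_{|t=0}$$
and $\sum_a(X_a)_{ij}(X_a)_{kl}=-\delta_{il}\delta_{jk}$. Therefore
\begin{equation}\label{contract}
\sum_aX_aZX_a=-(\tr Z)I,\qquad \sum_aX_aZX_a\tp=\sum_aX_a\tp ZX_a=-Z\tp
\end{equation}
for every matrix $Z$.

The matrix coefficients of the irreducible representation of highest weight
$\lambda_1\geq\dots\geq\lambda_N$ are eigenfunctions of $-\Delta$ with eigenvalue
\begin{equation}\label{casimir}
c_\lambda=\sum_i\lambda_i^2+\sum_{k=1}^{N-1}m_k\,k(N-k),\qquad
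m_k=\lambda_k-\lambda_{k+1}.
\end{equation}
They satisfy $f(zA)=z^{\sum\lambda_i}f(A)$ for $z\in\UU(1)$. Those with
$\lambda_N\geq0$ and $\sum\lambda_i=d$ span the homogeneous complex polynomials of
degree $d$ in the entries of $A$. For them $c_\lambda\geq d(N+1-d)$.

\subsection{The cubic map}
Put $C=J$ if $N=2n$, and $C=\mathrm{diag}(J,1)$ if $N=2n+1$. Then $C\in\SU(N)$ and
$C+C\tp=2Q$, where $Q=0$ for even $N$ and $Q=\mathrm{diag}(0,\dots,0,1)$ for odd $N$.
On $\UU(N)$ we define
$$S=A\tp A,\qquad W=CS,\qquad \zeta=\tr W,\qquad \psi(A)=ACA\tp A=AW.$$
As $S$ is symmetric, $\zeta=0$ for even $N$, and $\zeta=S_{NN}=W_{NN}$ for odd $N$.
In particular $|\zeta|\le1$. Since $\SU(N)$ is connected, the restriction of $\psi$
to $\SU(N)$ is homotopic to $A\mapsto AA\tp A$.

\begin{lemma}\label{laplace}
We have $\psi^*\Delta\psi=-3N\,I-4W^*QW-2\zeta W^*$.
\end{lemma}

\begin{proof}
Differentiate $\psi(Ae^{tX})=Ae^{tX}Ce^{tX\tp}Se^{tX}$ twice and sum over the basis.
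By \eqref{contract}, each of the three unmixed terms gives $-N\psi$. The mixed terms
give $-2AC\tp S$, $-2ACS$ and $-2\zeta A$. Finally, $(C+C\tp)S=2QS=2QW$.
\end{proof}

\begin{lemma}\label{restrict}
Let $u:\UU(N)\to\UU(N)$ be harmonic, with $u(zA)=z^3u(A)$ for $z\in\UU(1)$. If $u$
maps $\SU(N)$ to itself, then it restricts to a harmonic self-map of $\SU(N)$.
\end{lemma}

\begin{proof}
The curves $t\mapsto u(e^{it}A)$ are geodesics, so the central direction does not
contribute to $\tau(u)$. Moreover, $\SU(N)$ is totally geodesic and orthogonal to
this direction.
\end{proof}

\section{Construction of explicit harmonic self-maps}\label{sec3}

\subsection{The groups $\SU(2n)$}
For even $N$, Lemma\,\ref{laplace} reads $\Delta\psi=-3N\psi$. A unitary matrix,
regarded as a position vector, is normal to $\UU(N)$. Hence $\psi$ is harmonic.
Lemmas\,\ref{restrict} and \ref{degree} now give the even case of Theorem A.

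\begin{remark}
On $\SU(N)$ we have $\Delta\psi=-(3N-\frac9N)\psi$. Thus $\psi$ is an eigenmap, and
$|d\psi|^2=3N^2-9$ is constant. In particular $\psi$ is $p$-harmonic for every $p>1$.
\end{remark}

\subsection{The tension field of $\psi_{\sigma,\theta}$}
Let $G$ be compact, connected and simple. We scale the metric so that it is minus the
Killing form, and denote an automorphism and its differential by the same letter.
Involutions of $\fg$ are then symmetric endomorphisms. Put
$$\theta_g=\Ad_g^{-1}\theta\Ad_g,\qquad F(g)=\tr(\sigma\theta_g).$$

\begin{lemma}\label{tension}
For any two involutions, $|\tau(\psi_{\sigma,\theta})|=\frac12|dF|$.
\end{lemma}

\begin{proof}
With $h=\sigma(g^{-1}\theta(g))$ we have
$$\psi_{\sigma,\theta}(ge^{tX})=g\cdot e^{tX}e^{-t\sigma X}e^{t\sigma\theta_gX}\cdot h .$$
By the Campbell--Hausdorff formula, the covariant acceleration of the curve
$e^{tY_1}e^{tY_2}e^{tY_3}$ at $t=0$ is $\sum_{i<j}[Y_i,Y_j]$. Let $X$ run through an
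orthonormal basis $(X_a)$ of $\fg$. The sums $\sum_a[X_a,\sigma X_a]$ and
$\sum_a[X_a,\theta_gX_a]$ do not depend on the basis, and they vanish for a basis of
eigenvectors. Up to translation by $g$ and $h$, the tension field is therefore
$$\tau=\sum_a[X_a,\sigma\theta_gX_a],\qquad\text{so that}\qquad
\langle\tau,Y\rangle=-\tr(\ad_Y\sigma\theta_g)\quad\text{for }Y\in\fg .$$
On the other hand, $\ad_Y$ is skew-symmetric, and hence
$$\tfrac d{dt}F(ge^{tY})_{|t=0}=\tr(\sigma[\theta_g,\ad_Y])=2\tr(\ad_Y\sigma\theta_g).
\qedhere$$
\end{proof}

Let $\mathcal C(T)=-\sum_a[\ad_{X_a},[\ad_{X_a},T]]$ be the Casimir operator on
$\mathrm{End}(\fg)$. It is self-adjoint with respect to the trace inner product.

\begin{lemma}\label{eigen}
Let $\sigma$ have order two and simple fixed point algebra $\fk$. Then its trace-free
part $\sigma_0$ satisfies $\mathcal C(\sigma_0)=\frac{\dim\fg}{\dim\fk}\,\sigma_0$.
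\end{lemma}

\begin{proof}
Choose the basis adapted to the eigenspace decomposition $\fg=\fk\oplus\fp$, and put
$\Omega=-\sum_{X_a\in\fp}\ad_{X_a}^2$. Then $\tr\Omega=\dim\fp$. For $Y\in\fp$ the
skew-symmetric map $\ad_Y$ exchanges $\fk$ and $\fp$, so
$\langle\Omega Y,Y\rangle=-\frac12\tr\ad_Y^2=\frac12|Y|^2$. Thus $\Omega=\frac12$ on
$\fp$. On $\fk$ it is a scalar by Schur's lemma, and its trace shows that this scalar
is $\frac{\dim\fp}{2\dim\fk}$.

Now $\sigma$ commutes with $\ad_\fk$ and anticommutes with $\ad_\fp$. Hence
$$\mathcal C(\sigma)=4\Omega\sigma
=\Big(\frac{\dim\fp}{\dim\fk}+1\Big)\sigma+\Big(\frac{\dim\fp}{\dim\fk}-1\Big)\id .$$
The claim follows because $\mathcal C(\id)=0$ and $\mathcal C$ has trace-free values.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma\,\ref{eigen}, the trace-free parts of $\sigma$ and $\theta_g$ are
eigenvectors of $\mathcal C$ with different eigenvalues. They are thus orthogonal,
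and $F=\tr\sigma\cdot\tr\theta/\dim\fg$ is constant. By Lemma\,\ref{tension},
$\psi_{\sigma,\theta}$ is harmonic.

The group $\Esix$ has outer involutions with fixed point algebras $\mathfrak f_4$ and
$\mathfrak{sp}(4)$, of dimensions $52$ and $36$, see \cite{he}. By
Lemma\,\ref{degree} the resulting map has degree $9$.
\end{proof}

\section{Construction of harmonic self-maps of $\SU(2n+1)$}\label{sec4}

Throughout this section $N=2n+1$ is large, and implied constants do not depend on
$N$. We set up a constrained minimization problem, bound the minimizer first in $L^2$
and then pointwise, and conclude that it is harmonic.

\subsection{The variational problem}
We split the formula of Lemma\,\ref{laplace} into its Hermitian and skew-Hermitian
parts:
\begin{equation}\label{split}
\psi^*\Delta\psi=-\Lambda+\tau_0,\qquad \Lambda\le(3N+6)I,\qquad
|\tau_0|\le2\sqrt N\,|\zeta| .
\end{equation}
Here $\tau_0=\bar\zeta W-\zeta W^*$ is the divergence of the $\fu(N)$-valued one-form
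$\alpha=\psi^{-1}d\psi$. From \eqref{contract} we get $\Delta\zeta=-2(N+1)\zeta$. Also
$|d\zeta|^2=4\sum_a|(SX_a)_{NN}|^2=4$. Thus
$$\Delta|\zeta|^2=8-4(N+1)|\zeta|^2 .$$
We integrate this identity against $1$ and against $|\zeta|^2$, and we apply the heat
semigroup to it. This yields
\begin{equation}\label{zeta}
\int|\zeta|^2=\frac2{N+1},\qquad\int|\zeta|^4\le\frac{12}{N^2},\qquad
e^{t\Delta}|\zeta|\le\big(e^{t\Delta}|\zeta|^2\big)^{1/2}\le e^{-2Nt}+\sqrt{2/N}.
\end{equation}
In particular $\|\tau_0\|\le3$.

Embed $\Syp(n)$ in the upper left corner of $\UU(N)$, so that $lCl\tp=C$ for
$l\in\Syp(n)$. A matrix-valued function $u$ on $\UU(N)$ is called \emph{equivariant}
if
$$u(zkAl)=z^3k\,u(A)\,l\qquad\text{and}\qquad u(\bar A)=\overline{u(A)}$$
for all $z\in\UU(1)$, $k\in\OO(N)$ and $l\in\Syp(n)$. A real function is called
\emph{invariant} if it is unchanged by these substitutions of the argument. The map
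$\psi$ is equivariant and $|\zeta|$ is invariant.

Consider the equivariant maps $u\in H^1(\UU(N),\UU(N))$ with $\dist(u,\psi)\le\frac14$
almost everywhere. They form a weakly closed set which contains $\psi$. From now on
$u$ denotes a minimizer of the energy in this set. We write
$$u=\psi\,e^{\xi},\qquad \xi\in H^1(\UU(N),\fu(N)),\qquad\varrho=|\xi|\le\tfrac14 .$$
The function $\varrho$ is invariant, and $|u-\psi|\le\varrho\le2|u-\psi|$.

\subsection{An integral estimate}
Let $\mathcal P$ be the space of equivariant functions whose entries are homogeneous
complex cubic polynomials in $A$. The orthogonal projection onto the cubic
polynomials preserves equivariance.

\begin{lemma}\label{gap}
If $V\in H^1$ is equivariant and orthogonal to $\mathcal P$, then
$\|dV\|^2\geq4N\|V\|^2$.
\end{lemma}

\begin{proof}
Only weights with $\sum\lambda_i=3$ and $\lambda_N<0$ occur in $V$. Suppose that
$c_\lambda<4N$ for such a weight. By \eqref{casimir},
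$$\sum_i|\lambda_i-\lambda_{n+1}|=\sum_km_k\min(k,N-k)\le7 .$$
For $N>10$ this forces $\lambda_{n+1}=0$. The left-hand side then equals
$\sum|\lambda_i|\geq5$. Using \eqref{casimir} once more we find
$c_\lambda\geq5(N-7)$, which is a contradiction for $N\geq35$.
\end{proof}

The next lemma says that the elements of $\mathcal P$ are far from being tangent to
$\UU(N)$ along $\psi$. We write $\Herm Z=\frac12(Z+Z^*)$.

\begin{lemma}\label{angle}
For $V\in\mathcal P$ we have $\|\Herm(\psi^*V)\|\geq\frac12\|V\|$.
\end{lemma}

\begin{proof}
By the first fundamental theorem for $\OO(N)$, see \cite{gw}, we have
$V(A)=A\,L(S)$ for a linear map $L$ on the symmetric matrices. It satisfies
$L(l\tp Sl)=l^{-1}L(S)\,l$ for $l\in\Syp(n)$. Let $U=\C^{2n}$ be the standard
representation of $\Syp(n)$. The domain and the target of $L$ decompose into
irreducible summands as
$$\mathrm{Sym}^2U\oplus U\oplus\C\qquad\text{and}\qquad
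\mathrm{Sym}^2U\oplus{\textstyle\bigwedge^2_0}U\oplus U\oplus U\oplus\C\oplus\C .$$
Hence the maps $L$ form a space of dimension five. A basis is given by $W$, $WQ$,
$QW$, $\zeta Q$ and $\zeta(I-Q)$. As $V$ commutes with complex conjugation, its
coefficients in this basis are real. Consequently $\psi^*V=H+T$, where
$$H=h_1I+h_2Q+h_3W^*QW,\qquad T=\zeta W^*\big(b_1Q+b_2(I-Q)\big)$$
and $h_i,b_i\in\R$. Note that $H$ is Hermitian.

Using $\tr W=W_{NN}=\zeta$ and \eqref{zeta} we compute
\begin{align*}
\|H\|^2&=Nh_1^2+h_2^2+h_3^2+2h_1(h_2+h_3)+\tfrac4{N+1}h_2h_3
\geq\tfrac12(h_1^2+h_2^2+h_3^2),\\
\|T\|^2&=\tfrac2{N+1}\big(b_1^2+(N-1)b_2^2\big)\geq\tfrac1Nb_1^2+b_2^2,\\
\tr(HT)&=(h_1+h_2+h_3)\,b_1|\zeta|^2 .
\end{align*}
It follows that $\|V\|^2=(1+O(N^{-1/2}))(\|H\|^2+\|T\|^2)$. Furthermore,
$$|\tr T^2|\le b_1^2|\zeta|^4+2|b_1b_2||\zeta|^2+b_2^2|\zeta|^2\big(|\tr W^2|+3\big).$$
The function $f=\tr W^2$ is a homogeneous quartic polynomial with $|df|^2\le32N$.
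Hence $(4N-12)\|f\|^2\le32N$, and $\|f\|=O(1)$. By \eqref{zeta} and the
Cauchy--Schwarz inequality,
$$\int|\tr T^2|=O\Big(\frac{b_1^2}{N^2}+\frac{|b_1b_2|}N+\frac{b_2^2}N\Big)
=O(N^{-1/2})\,\|T\|^2 .$$
The skew-Hermitian part of $\psi^*V$ is that of $T$. Its squared norm is
$$\tfrac12\|T\|^2-\tfrac12\,\mathrm{Re}\int\tr T^2\le\big(\tfrac12+O(N^{-1/2})\big)\|V\|^2
\le\tfrac34\|V\|^2.\qedhere$$
\end{proof}

\begin{lemma}\label{ltwo}
We have $\|\varrho\|\le240/N$.
\end{lemma}

\begin{proof}
Put $V=u-\psi$ and $Z=\psi^*V$. Since $I+Z$ is unitary, $\Herm Z=-\frac12Z^*Z$. In
particular $|\Herm Z|\le\frac18|V|$. Write $V=V_0+V_1$ with $V_0\in\mathcal P$ and
$V_1\perp\mathcal P$. Lemma\,\ref{angle} gives
$\frac12\|V_0\|\le\frac18\|V\|+\|V_1\|$. With the triangle inequality we obtain
$\|V_1\|\geq\frac14\|V\|$. By Lemma\,\ref{gap},
$$\|dV\|^2\geq(3N-6)\|V_0\|^2+4N\|V_1\|^2\geq\big(3N-6+\tfrac N{16}\big)\|V\|^2 .$$
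Minimality and \eqref{split} now yield, for large $N$,
\begin{align*}
0\geq E(u)-E(\psi)&=\int|dV|^2-2\langle\psi^*\Delta\psi,Z\rangle\\
&=\int|dV|^2-\tr(\Lambda Z^*Z)-2\langle\tau_0,Z\rangle
\ \geq\ \tfrac N{20}\|V\|^2-6\|V\| .
\end{align*}
Thus $\|V\|\le120/N$.
\end{proof}

\subsection{A differential inequality}
The leading coefficient in the following curvature bound is essential, and so is the
fact that the bound holds at every point of $\UU(N)$.

\begin{lemma}\label{curv}
For all $\xi\in\fu(N)$ we have $|[\xi,\alpha]|^2\le(6N+20)|\xi|^2$.
\end{lemma}

\begin{proof}
We have $\alpha(AX)=X+S^{-1}X\tp S+W^{-1}XW$, a sum of three isometries of $\fu(N)$.
Expand $\sum_a|[\xi,\alpha(AX_a)]|^2$ by means of \eqref{contract} and
$$\langle[\xi,X],[\xi,Y]\rangle=-2\tr(\xi X\xi Y)+\tr(\xi^2XY)+\tr(\xi^2YX).$$
Each of the three squares equals $2N|\xi|^2-2|\tr\xi|^2$.

After an orthogonal change of basis, two of the three mixed sums have the form
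$\sum_a\langle[\xi,X_a],[\xi,B^{-1}X_a\tp B]\rangle$ with $B$ unitary. By
\eqref{contract}, every trace in such a sum becomes the trace of a product of unitary
matrices and two factors $\xi$ or $\xi\tp$. Hence each of these sums is at most
$4|\xi|^2$. The third mixed sum is
$$\sum_a\langle[\xi,X_a],[\xi,W^{-1}X_aW]\rangle
=-2|\tr(W\xi)|^2-2\,\mathrm{Re}\big(\bar\zeta\tr(W\xi^2)\big)\le2|\xi|^2 .$$
Each mixed sum occurs twice.
\end{proof}

\begin{lemma}\label{sub}
In the sense of distributions,
$-\Delta\varrho\le\frac85N\varrho+2\sqrt N\,|\zeta|$.
\end{lemma}

\begin{proof}
Let $\eta\in H^1\cap L^\infty$ be invariant and nonnegative. For small $\epsilon\geq0$
the map $\psi e^{(1-\epsilon\eta)\xi}=ue^{-\epsilon\eta\xi}$ is a competitor.
Differentiating its energy at $\epsilon=0$ gives
\begin{equation}\label{varineq}
\int\langle u^{-1}du,d(\eta\xi)\rangle\le0 .
\end{equation}
With $a=\ad_\xi$ we have $u^{-1}du=e^{-a}\alpha+\frac{1-e^{-a}}{a}\,d\xi$. Since $a$
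is skew-symmetric and $a\xi=0$, the integrand in \eqref{varineq} equals
$$\langle\alpha,d(\eta\xi)\rangle+\varrho\langle d\eta,d\varrho\rangle+\eta R,\qquad
R=\langle(e^{-a}-1)\alpha,d\xi\rangle+\big\langle\tfrac{1-e^{-a}}{a}\,d\xi,d\xi\big\rangle .$$
Almost everywhere on $\{\xi=0\}$ both $R$ and $d\varrho$ vanish. Elsewhere let
$d\xi^\perp$ be the part of $d\xi$ orthogonal to $\xi$. The form $(e^{-a}-1)\alpha$
is orthogonal to $\xi$ and has norm at most $|[\xi,\alpha]|$. The symmetric part of
$\frac{1-e^{-a}}a$ fixes $\xi$. Its eigenvalues are $\frac{\sin\beta}\beta$ with
$|\beta|\le2\varrho\le\frac12$, so they are at least $\frac{23}{24}$. By
Lemma\,\ref{curv} we get, for $N\geq150$,
$$R\geq|d\varrho|^2+\tfrac{23}{24}|d\xi^\perp|^2-|[\xi,\alpha]|\,|d\xi^\perp|
\geq|d\varrho|^2-\tfrac6{23}|[\xi,\alpha]|^2\geq|d\varrho|^2-\tfrac85N\varrho^2 .$$
As $\tau_0$ is the divergence of $\alpha$, \eqref{varineq} and \eqref{split} imply
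$$\int\langle d(\eta\varrho),d\varrho\rangle
\le\int\eta\varrho\,\big(\tfrac85N\varrho+2\sqrt N|\zeta|\big).$$
Take $\eta=\phi/(\varrho+\delta)$ with $\phi\geq0$ smooth and invariant and
$\delta>0$. The integrand on the left is at least
$\frac\varrho{\varrho+\delta}\langle d\phi,d\varrho\rangle$. Letting $\delta\to0$
proves the inequality for invariant test functions. Averaging gives it for all
nonnegative test functions.
\end{proof}

\subsection{A pointwise estimate}
Put $t_N=\frac{9\log N}{16N}$.

\begin{lemma}\label{mix}
Every invariant $f\in L^2$ satisfies $\sup|e^{t_N\Delta}f|\le2\|f\|$.
\end{lemma}

\begin{proof}
Write $f=\sum f_\lambda$. Only weights with $\sum\lambda_i=0$ occur, and these are
determined by $m_1,\dots,m_{N-1}$. Since $(\UU(N),\OO(N))$ is a symmetric pair, the
$\OO(N)$-fixed vectors in an irreducible representation span at most a line. Schur
orthogonality therefore gives $\sup|f_\lambda|\le\sqrt{d_\lambda}\,\|f_\lambda\|$,
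where $d_\lambda$ is the dimension of the representation.

Up to a power of the determinant, this representation is contained in
$\bigotimes_k(\bigwedge^k\C^N)^{\otimes m_k}$. With \eqref{casimir} we obtain
$$d_\lambda e^{-2t_Nc_\lambda}\le\prod_{k=1}^{N-1}q_k^{m_k},\qquad
q_k=q_{N-k}=\binom NkN^{-\frac98k(1-\frac kN)} .$$
For $k\le N/18$ we have $q_k\le N^{k}N^{-17k/16}=N^{-k/16}$. For $N/18<k\le N/2$ we
have $q_k\le(18e\,N^{-9/16})^k\le N^{-k/16}$, once $N$ is large. Hence
$\sum_kq_k\to0$ as $N\to\infty$, and for large $N$
$$\sum_\lambda d_\lambda e^{-2t_Nc_\lambda}\le\prod_k(1-q_k)^{-1}\le4 .$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{sup}
We have $\operatorname{ess\,sup}\varrho=O(N^{-1/10})$.
\end{lemma}

\begin{proof}
By Lemma\,\ref{sub}, the positivity of the heat kernel and \eqref{zeta},
$$\tfrac d{dt}\big(e^{\frac85Nt}\,e^{t\Delta}\varrho\big)
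\geq-2\sqrt N\,e^{\frac85Nt}\big(e^{-2Nt}+\sqrt{2/N}\big).$$
Integrate from $0$ to $t_N$ and note that $e^{\frac85Nt_N}=N^{9/10}$. This gives
$$\varrho\le N^{9/10}\,e^{t_N\Delta}\varrho+5N^{-1/2}+2N^{-1/10}$$
almost everywhere. By Lemmas\,\ref{mix} and \ref{ltwo}, the first term is at most
$480\,N^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem A for odd $N$]
By Lemma\,\ref{sup} we have $\varrho\le\frac18$ for large $N$. Let
$\chi:\UU(N)\to\fu(N)$ be smooth and such that $\psi\chi$ is equivariant. Then
$ue^{\epsilon\chi}$ is a competitor for small $\epsilon$ of either sign, and so
$\int\langle u^{-1}du,d\chi\rangle=0$. This linear functional of $\chi$ is invariant
under the compact symmetry group. By averaging it vanishes for every smooth $\chi$.
Thus $u$ is weakly harmonic.

Near any point, $u$ takes its values in a ball of radius $\frac12$, because $\psi$ is
continuous. By the regularity theorem quoted in Section\,\ref{sec1}, $u$ is smooth.
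Hence so is $\xi$.

Taking the trace in $\operatorname{div}(u^{-1}du)=0$ shows that $\tr\xi$ is a
harmonic function, and thus constant. The matrix $\xi(I)$ is real and
skew-symmetric, so $\tr\xi=0$. Therefore the maps $\psi e^{\epsilon\xi}$,
$0\le\epsilon\le1$, preserve $\SU(N)$ and form a homotopy from $\psi$ to $u$. The
claim now follows from Lemmas\,\ref{restrict} and \ref{degree}.
\end{proof}

\section{Groups with an outer automorphism}\label{sec5}

In this section and the next we abbreviate $s=\sin t$ and $c=\cos t$.

Write the first column of $A\in\SO(m_0+m_1+2)$ as $c\,a+s\,b$, where
$0\le t\le\frac\pi2$ and $a$, $b$ are unit vectors in the two summands of
$\R^{m_1+1}\oplus\R^{m_0+1}$. Given a function $r(t)$, let $\psi_r(A)$ be obtained
from $A$ by left multiplication with the rotation through the angle $r(t)-t$ in the
plane of $a$ and $b$. By Theorems E, F and H of \cite{ps}, with both angles doubled,
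$\psi_r$ is harmonic on the set $0<t<\frac\pi2$ if and only if
\begin{equation}\label{so}
\ddot r+(m_0\cot t-m_1\tan t)\,\dot r-m_0\frac{c\sin r}{s^2}+m_1\frac{s\cos r}{c^2}=0 .
\end{equation}
For $r=-3t$ the map $\psi_r$ is smooth, and its degree is $-3$ if $m_0$ and $m_1$ are
even \cite{pu,ps}. The left-hand side of \eqref{so} is then $4(m_1-m_0)sc$. For
$m_0=m_1$ this is the harmonic self-map of $\SO(4\ell+2)$ found in \cite{ps}.

\begin{lemma}\label{orth}
For large $\ell$ the group $\SO(4\ell)$ has a harmonic self-map of degree $-3$.
\end{lemma}

\begin{proof}
Let $m=2\ell-1$, $m_0=m-1$ and $m_1=m+1$. We substitute $r=-3t+y$ with
$y=sc\,\eta(z)$ and $z=\cos2t$. After division by $4sc$, equation \eqref{so} becomes
\begin{equation}\label{eta}
L\eta+\tfrac m2\eta=-2+(1+z)\eta+\tfrac14(m_0R_0-m_1R_1),
\end{equation}
where $L\eta=(1-z^2)\eta''+(1-(m+3)z)\eta'$ and
\begin{align*}
R_0&=s^{-3}\big(\sin3t\,(1-\cos y)+\cos3t\,(\sin y-y)\big),\\
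R_1&=c^{-3}\big(\cos3t\,(\cos y-1)+\sin3t\,(\sin y-y)\big).
\end{align*}
Each $R_i$ is $\eta^2$ times an entire function of $(z,\eta)$ which does not depend
on $m$.

On polynomials $L$ has the eigenvalues $-j(j+m+2)$, $j\geq0$, so $L+\frac m2$ is
bijective on them. If $f=L\eta+\frac m2\eta$, then
$$f'=(1-z^2)\eta'''+(1-(m+5)z)\eta''-(\tfrac m2+3)\eta' .$$
Evaluating this where $\eta'$ is largest and smallest on $[-1,1]$ gives
$\sup|\eta'|\le\frac2m\sup|f'|$. Moreover, $L\eta\le0$ at a maximum of $\eta$ and
$L\eta\geq0$ at a minimum, so $\eta=\frac2mf$ at some point. Hence
$(L+\frac m2)^{-1}$ extends to an operator on $C^1[-1,1]$ of norm $O(1/m)$.

For large $m$ the contraction principle, applied in a ball of radius $O(1/m)$, now
gives a solution $\eta\in C^1[-1,1]$ of \eqref{eta}. It is smooth on $(-1,1)$. The map
$$\psi_r(A)=\exp\big(\eta(z)\,sc\,(ba\tp-ab\tp)\big)\,\psi_{-3t}(A)$$
is of class $C^1$, since $z$, $c\,a$ and $s\,b$ depend smoothly on $A$. It is
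homotopic to $\psi_{-3t}$ and harmonic off two submanifolds of codimension at least
three. Hence it is weakly harmonic, and therefore smooth.
\end{proof}

A harmonic self-map of $\SO(2n)$ lifts to one of $\Spin(2n)$ of the same degree.
Theorem C thus follows from Theorems A and B, Lemma\,\ref{orth} and \cite{ps}.

\begin{question}
Does every compact simple Lie group have a harmonic self-map of non-trivial degree?
\end{question}

\section{Restrictions on the Brouwer degree for $\SU(3)$}\label{sec6}

Let $r$ solve \eqref{bvp}. As in \cite{si1} we use the variable $x=\log\tan t$, and
primes denote derivatives with respect to $x$. We have $\tanh x=s^2-c^2$ and
$\cosh x=\frac1{2sc}$, and the equation takes the form
\begin{equation}\label{flux}
\Big(\frac{r'}{\cosh x}\Big)'=\frac f{\cosh x},\qquad f=2\sin r\,(c^3-s^2\cos r).
\end{equation}

\begin{lemma}\label{speed}
We have $|r'\tanh x|\le2$ for $x\le0$, and $|r'\tanh x|\le1$ for $x\geq0$.
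\end{lemma}

\begin{proof}
By \eqref{flux}, $r'/\cosh x$ has limits as $x\to\pm\infty$. They vanish because $r$
is bounded. Hence
$$sc\,r'=\int_0^tf\,dt=-\int_t^{\pi/2}f\,dt,\qquad|f|\le2c^3+s^2 .$$
For $t\le\frac\pi4$ we have $2c^3+s^2\le2c$. So $|r'|\le2/c$, while $|\tanh x|\le c$.

For $t\geq\frac\pi4$ the second integral is at most $c+\frac{c^4}{2s}$ in absolute
value, and $0\le\tanh x=2s^2-1\le s^4$. Thus
$|r'\tanh x|\le s^3+\frac12s^2c^3\le1$.
\end{proof}

The point of the following proof is that $2+1<\pi$: the solution is too slow to get
from $\pi$ to $2\pi$.

\begin{proof}[Proof of Theorem D]
Since $-r$ is also a solution, it suffices to show $r<2\pi$.

\smallskip

\textit{First Step: $r<\frac{5\pi}3$ for $x\le0$.}
Otherwise there are $x_0<x_1\le0$ with $r(x_0)=\pi$, $r(x_1)=\frac{5\pi}3$ and
$\pi\le r\le\frac{5\pi}3$ in between. On this interval $\sin r\le0$,
$\cos r\le\frac12$ and $c^3>\frac12s^2$, so $f\le0$. By \eqref{flux},
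$r'(x)\le r'(x_0)\cosh x/\cosh x_0$, where $r'(x_0)\geq0$. Integration and
Lemma\,\ref{speed} give
$$\tfrac{2\pi}3\le r'(x_0)\,|\tanh x_0|\le2,$$
which is false.

\smallskip

\textit{Second Step: $r<2\pi$ for $x\geq0$.}
Otherwise the first step provides $0<x_2<x_3$ with $r(x_2)=\frac{5\pi}3$,
$r(x_3)=2\pi$ and $\frac{5\pi}3\le r\le2\pi$ in between. On this interval
$\sin r\le0$ and $\cos r\geq\frac12$. Hence $f\geq-h$, where $h=\max(2c^3-s^2,0)$,
and \eqref{flux} implies
$$\frac{r'(x)}{\cosh x}\le\frac{r'(x_3)}{\cosh x_3}+\int_x^{x_3}\frac{h(y)}{\cosh y}\,dy .$$
We multiply by $\cosh x$ and integrate over $[x_2,x_3]$. As $r'(x_3)\geq0$, this gives
$$\tfrac\pi3\le r'(x_3)\tanh x_3+\int_0^\infty h(x)\tanh x\,dx .$$
For $x\geq0$ we have $h\le\frac14$, and $h$ vanishes if $\tanh x\geq\frac15$. So the
integral is at most $\frac18\log\frac{25}{24}\le\frac1{192}$. By Lemma\,\ref{speed}
we arrive at $\frac\pi3\le1+\frac1{192}$, which is false.

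\smallskip

Consequently $|k|\frac\pi2\le2\pi$. As $k$ is odd, $k\in\{\pm1,\pm3\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{es} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian
manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{ew} J. Eells and J. C. Wood, \emph{Restrictions on harmonic maps of
surfaces}, Topology 15 (1976), 263--266.

\bibitem{fhw} Y. Fu, M.-C. Hong and W. Wang, \emph{Harmonic self-maps of round spheres
in every degree}, arXiv:2612.28851.

\bibitem{gw} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and
invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{gsa} S. Gudmundsson and A. Sakovich, \emph{Harmonic morphisms from the
classical compact semisimple Lie groups}, arXiv:math/0611574.

\bibitem{gsv} S. Gudmundsson and M. Svensson, \emph{On the existence of harmonic
morphisms from certain symmetric spaces}, arXiv:math/0603297.

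\bibitem{he} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric
spaces}, Academic Press, 1978.

\bibitem{hkw} S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for
harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem{me} P.-L. M\'eliot, \emph{The cut-off phenomenon for Brownian motions on
compact symmetric spaces}, Potential Anal. 40 (2014), 427--509.

\bibitem{mt} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II},
Translations of Mathematical Monographs 91, Amer. Math. Soc., 1991.

\bibitem{pu} T. P\"uttmann, \emph{Cohomogeneity one manifolds and selfmaps of
nontrivial degree}, arXiv:0710.3770.

\bibitem{ps} T. P\"uttmann and A. Siffert, \emph{Harmonic self-maps of cohomogeneity
one manifolds}, arXiv:1608.08669.

\bibitem{si1} A. Siffert, \emph{Harmonic self-maps of $\SU(3)$}, arXiv:1512.07002.

\bibitem{si2} A. Siffert, \emph{Infinite families of harmonic self-maps of spheres},
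arXiv:1501.06157.

\bibitem{si3} A. Siffert, \emph{Construction of harmonic maps between cohomogeneity
one manifolds}, arXiv:2602.03946.

\bibitem{sm} R. T. Smith, \emph{Harmonic mappings of spheres}, Amer. J. Math. 97
(1975), 364--385.

\end{thebibliography}

\end{document}
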